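\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ball}{\mathbb B}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sharp two-sided bounds for the density of fractional SDEs]{Sharp two-sided bounds for the density of solutions of SDEs driven by fractional Brownian motions}
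\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a uniformly elliptic stochastic differential equation in $\R^m$ driven by a fractional Brownian motion with Hurst parameter $H\in(1/4,1)$. We show that its density equals $t^{-mH}\exp(-\rho^2/2t^{2H})$ up to a term of lower order in the exponent, uniformly in $t\in(0,1]$ and in space, where $\rho$ is the Cameron--Martin control distance. This gives a Gaussian lower bound on the density for $H\le1/2$, its optimal substitute for $H>1/2$, and exact logarithmic tail asymptotics. The proof combines pathwise control arguments with finite-dimensional Gaussian shifts, and requires only the usual regularity for well-posedness.
\end{abstract}

\maketitle

\section{Introduction}

Let $B=(B^1,\ldots,B^d)$ be a fractional Brownian motion (fBm) on $[0,1]$ with Hurst parameter $H$. Its coordinates are thus independent centered Gaussian processes starting from $0$, with $\bE[(B^j_t-B^j_s)^2]=|t-s|^{2H}$. The object of this article is the density $p_t$ of the solution to the $\R^m$-valued equation
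\begin{equation}\label{eq:sde}
X_t=a+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,\qquad t\in[0,1].
\end{equation}
The integrals are taken in Young's sense for $H>1/2$, and in the rough path sense for $H\in(1/4,1/2]$; see \cite{CQ,FV}. A central role is played by the control distance
\begin{equation}\label{eq:rho}
\rho(a,x)=\inf\big\{\|h\|_{\cH}:\ h\in\cH,\ \Phi_1(a;h)=x\big\}.
\end{equation}
Here $\cH$ is the Cameron--Martin space of $B$, and $\Phi(a;h)$ solves the driftless equation $d\Phi=\sum_{i\ge1}V_i(\Phi)\,dh^i$ with $\Phi_0=a$.

For smooth uniformly elliptic coefficients, the state of the question is as follows.
\begin{enumerate}
\item Besal\'u, Kohatsu-Higa and Tindel \cite[Theorem 1.2]{BKT} stated the Gaussian lower bound
\begin{equation}\label{eq:gauss}
p_t(x)\ge\frac{c_1}{t^{mH}}\exp\Big(-\frac{c_2|x-a|^2}{t^{2H}}\Big),\qquad x\in\R^m,\ t\in(0,1],
\end{equation}
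in three cases: (I) $m=d=1$, additive noise and any $H$; (II) $m=d=1$ and $H>1/2$; (III) any $m,d$ and $H>1/2$. For additive noise in any dimension, see \cite{LPS}.
\item For $H>1/4$, Baudoin, E.~Nualart, Ouyang and Tindel \cite{BNOT} obtained an upper bound in which $|x-a|$ carries the exponent $2\wedge(1+2H)$ at large distances. For $H<1/2$, the exponent $1+2H$ is essentially optimal for the tails of equations with smooth bounded coefficients \cite{BG}.
\item Baudoin, Ouyang and Zhang \cite{BOZ} proved the Varadhan estimate $t^{2H}\log p_t(x)\to-\rho(a,x)^2/2$ as $t\to0$, for fixed $x$. Geng, Ouyang and Tindel \cite{GOT1} proved that $p_t(x)\ge ct^{-mH}$ for $|x-a|\le t^H$ and small $t$, and listed a sharp lower bound on $p_t$ as an open problem. Their local result has a hypoelliptic version \cite{GOT2}.
\item Boedihardjo, Geng and Wang \cite{BGW} recently proved the tail bound $\bP(|X_1-a|>L)\ge c\exp(-CL^{2\vee(1+2H)})$ for large $L$. They also constructed examples with $H>1/2$ whose tails are as light as $\exp(-cL^{1+2H})$, so that case (III) of \eqref{eq:gauss} cannot hold in the stated generality. They put forward, as a heuristic, the principle that tails are governed by the growth of $\rho$.
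\end{enumerate}

These results suggest that no function of $|x-a|$ can describe $p_t(x)$ for all elliptic systems, and that one should look for a global estimate in terms of $\rho$. We prove such an estimate under the following assumption.

\begin{hypothesis}\label{hyp}
We have $H\in(1/4,1)$, and $V_0,\ldots,V_d\in\cC_b^\kappa$ for some $\kappa>1/H$. Moreover, there are $0<\lambda\le\Lambda$ such that the matrix $V=(V_1,\ldots,V_d)$ satisfies
\[
\lambda\,\mathrm{Id}_m\le V(x)V(x)^*\le\Lambda\,\mathrm{Id}_m\qquad\text{for all }x\in\R^m .
\]
\end{hypothesis}

The condition $\kappa>1/H$ is the usual one for the pathwise well-posedness of \eqref{eq:sde}. It is weaker than the regularity assumed in cases (II) and (III) of \cite{BKT}. Throughout, $p_t$ denotes the version
\begin{equation}\label{eq:version}
p_t(x)=\liminf_{r\to0}\frac{\bP(X_t\in\Ball(x,r))}{|\Ball(x,r)|}
\end{equation}
of the density, which is the continuous version whenever there is one. We also set
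\[
\beta_H=\max\Big\{\frac12,\ \frac{2-2H}{1+2H}\Big\},
\]
and note that $\beta_H<1$ precisely when $H>1/4$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp} and fix $\beta\in(\beta_H,1)$. Then $X_t$ has a density for each $t\in(0,1]$, and there is a constant $C$ such that, for all $t\in(0,1]$ and $a,x\in\R^m$,
\begin{equation}\label{eq:main}
\Big|\log\big(t^{mH}p_t(x)\big)+\frac{\rho(a,x)^2}{2t^{2H}}\Big|\le C\Big(1+\frac{\rho(a,x)}{t^H}\Big)\big(1+\rho(a,x)\big)^\beta .
\end{equation}
In particular, for each $\eta\in(0,1)$ there is $C_\eta$ such that, for all such $t,a,x$,
\begin{equation}\label{eq:eta}
\frac{C_\eta^{-1}}{t^{mH}}\exp\Big(-(1+\eta)\frac{\rho(a,x)^2}{2t^{2H}}\Big)\le p_t(x)\le\frac{C_\eta}{t^{mH}}\exp\Big(-(1-\eta)\frac{\rho(a,x)^2}{2t^{2H}}\Big).
\end{equation}
\end{theorem}

For fixed $x$, relation \eqref{eq:main} is Varadhan's estimate with an error $O(t^H)$. For fixed $t$, it says that $\log p_t(x)\sim-\rho(a,x)^2/2t^{2H}$ as $|x|\to\infty$. It also settles when \eqref{eq:gauss} holds, and what replaces it otherwise.

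\begin{corollary}\label{cor:eucl}
Assume Hypothesis \ref{hyp}, and write $L=|x-a|$.
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that, for all $t\in(0,1]$ and $a,x\in\R^m$,
\[
\frac{c}{t^{mH}}\exp\Big(-\frac{CL^2(1+L)^{(2H-1)_+}}{t^{2H}}\Big)\le p_t(x)\le\frac{C}{t^{mH}}\exp\Big(-\frac{cL^2(1+L)^{-(1-2H)_+}}{t^{2H}}\Big).
\]
Hence \eqref{eq:gauss} holds in every dimension if $H\in(1/4,1/2]$. If $H>1/2$, it holds on every bounded range of $L$.
\item[(ii)] For a given $a$, the bound \eqref{eq:gauss} holds for some $c_1,c_2>0$ if and only if $\sup_{x\ne a}\rho(a,x)/|x-a|<\infty$.
\item[(iii)] For every $H$, every $d\ge2$ and every $m\le d$, neither power of $1+L$ in (i) can be improved, even for smooth coefficients.
\end{enumerate}
\end{corollary}

Next, for elliptic systems the heuristic of \cite{BGW} becomes a theorem, with the exact constant.

\begin{corollary}\label{cor:tail}
In the setting of Theorem \ref{thm:main}, let $\rho_L=\inf\{\rho(a,x):|x-a|\ge L\}$. Then, for all $L>0$ and $t\in(0,1]$,
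\[
\Big|\log\bP(|X_t-a|\ge L)+\frac{\rho_L^2}{2t^{2H}}\Big|\le C\Big(1+\frac{\rho_L}{t^H}\Big)(1+\rho_L)^\beta .
\]
In particular, $\log\bP(|X_t-a|\ge L)\sim-\rho_L^2/2t^{2H}$ as $L\to\infty$.
\end{corollary}

\begin{remark}
When $m=d=1$ one has $\rho(a,x)=|\int_a^xV_1(y)^{-1}dy|$. We thus recover case (II) of \cite{BKT}, with the exact constant and for all $H>1/4$. Case (I) with $H\le1/4$ lies outside our framework, and so do hypoelliptic systems. The right-hand side of \eqref{eq:main} cannot be replaced by a constant: for $X_1=a+v+B_1$ with $v\neq0$, the left-hand side grows linearly in $x$. We do not claim that the exponent $\beta_H$ in the error term is optimal.
\end{remark}

We now describe the method. After scaling, $X_t$ is the solution at time $1$ of an equation driven by $\ep B$, where $\ep=t^H$. The main obstacle is that, along a large control $h$, small perturbations may be amplified exponentially. Asking the noise to be small enough to compensate is far too expensive. We proceed instead in three steps.
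\begin{enumerate}
\item We cut $[0,1]$ into $N$ intervals on which $h$ has small variation, in the manner of Cass, Litterer and Lyons \cite{CLL}. On each interval, the effect of a typical noise can be cancelled by adding a linear path to the driver. The key point is that the sum of these corrections has Cameron--Martin norm $O(\ep(1+\|h\|_\cH)^\beta)$, with $\beta<1$.
\item For the lower bound, we average the Cameron--Martin formula over all corrections, and estimate the proportion of those which keep the solution in a chain of balls. The corrections may anticipate the noise, so the memory of $B$ causes no difficulty. Chains of balls are used in \cite{Ba,Ko,BKT}. Finite-dimensional shifts are a classical tool for the existence and positivity of densities; see \cite{BL,DLS}.
\item For the upper bound, we use Borell's inequality, as in \cite{CLL}, to write $B$ as a typical path plus a Cameron--Martin path. The same corrections then remove the typical path, and leave a deterministic control which reaches the same point.
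\end{enumerate}
No Malliavin calculus is needed, which explains the low regularity in Hypothesis \ref{hyp}.

Section \ref{sec:prel} collects the tools on fBm and rough differential equations. Section \ref{sec:dist} compares $\rho$ with the Euclidean distance. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:general}. The proofs of two deterministic lemmas are deferred to the Appendix.

\begin{notation}
We write $|\cdot|$ for Euclidean norms, and also for the Lebesgue measure of a set. The closed ball with center $x$ and radius $r$ is $\Ball(x,r)$, and $\nu_r$ is the uniform probability on $\Ball(0,r)\subset\R^d$. If $\kappa=j+\alpha$ with $j$ an integer and $\alpha\in(0,1]$, then $\cC_b^\kappa$ consists of the functions that are bounded with their first $j$ derivatives, the last of which is $\alpha$-H\"older. For an interval $I=[s,s']\subset[0,1]$, the continuous function $\phi_I$ equals $0$ before $s$, equals $1$ after $s'$, and is affine on $I$. Positive constants $c,C$ may change from line to line. They depend only on $H,\beta,\kappa,\lambda,\Lambda,m,d$ and the $\cC_b^\kappa$ norms of the $V_i$, and never on $t$, $a$ or $x$.
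\end{notation}

\section{Gaussian and pathwise tools for fractional Brownian motion}\label{sec:prel}

We realize $B$ as the coordinate process on $\Omega=\cC_0([0,1];\R^d)$, and we set
\[
q=\max\Big\{1,\frac2{1+2H}\Big\},\qquad \sigma=\max\Big\{\frac12,1-H\Big\},\qquad\text{so that}\quad q\sigma=\beta_H,\quad q\le2\beta_H .
\]
The $q$-variation seminorm of a path $h$ on an interval $I$ is denoted by $|h|_I$.

\subsection{The Cameron--Martin space}
Let $\dot H^s$ be the homogeneous Sobolev space on $\R$, with squared norm $\int|\hat f(\xi)|^2|\xi|^{2s}d\xi$. The spectral representation of fBm (see \cite{PT}) shows that $\cH$ consists of the restrictions to $[0,1]$ of the continuous paths $h:\R\to\R^d$ with $h_0=0$ and $\dot h\in\dot H^{H-1/2}$. The norm $\|h\|_\cH$ is a constant multiple of the smallest value of $\|\dot h\|_{\dot H^{H-1/2}}$ over all extensions. We use the classical identities
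\begin{equation}\label{eq:gagl}
\|\dot h\|_{\dot H^{H-1/2}}^2=
\begin{cases}
c_H\iint_{\R^2}|h_u-h_v|^2\,|u-v|^{-2H-2}\,du\,dv,&H<1/2,\\[2pt]
c_H\iint_{\R^2}|\dot h_u-\dot h_v|^2\,|u-v|^{-2H}\,du\,dv,&H>1/2,
\end{cases}
\end{equation}
and the continuous Sobolev embeddings
\begin{equation}\label{eq:sob}
L^{1/(1-H)}\subset\dot H^{H-1/2}\quad(H\le1/2),\qquad \dot H^{H-1/2}\subset L^{1/(1-H)}\quad(H\ge1/2);
\end{equation}
see \cite[Section 1.3]{BCD}. They yield the next lemma, which is proved in the Appendix. Its first part is well known \cite{FV06,FGGR}.

\begin{lemma}\label{lem:CM}
\begin{enumerate}
\item[(i)] For $h\in\cH$ and any interval $I\subset[0,1]$, we have $|h|_I\le C|I|^H\|h\|_\cH$.
\item[(ii)] If $I_1,\ldots,I_N\subset[0,1]$ are intervals with disjoint interiors and $z_1,\ldots,z_N\in\R^d$, then
\[
\Big\|\sum_{j=1}^Nz_j\phi_{I_j}\Big\|_\cH\le CN^\sigma\max_j\frac{|z_j|}{|I_j|^H}.
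\]
\end{enumerate}
\end{lemma}

We need two facts about Gaussian measures. First, let $E$ be a finite-dimensional subspace of $\cH$. The Wiener integrals of the elements of $E$ can be written as $\langle k,\xi_E\rangle$, $k\in E$, where $\xi_E$ is a standard Gaussian vector in $E$. Let us integrate the Cameron--Martin formula against a probability $\mu$ on $E$. By Fubini's theorem, every Borel set $A\subset\Omega$ satisfies
\begin{equation}\label{eq:shift}
\bP(A)=\bE\Big[\int_E\1_A(\omega+k)\exp\Big(-\langle k,\xi_E(\omega)\rangle-\tfrac12\|k\|_\cH^2\Big)\,\mu(dk)\Big].
\end{equation}
Second, the closed unit ball $\mathcal K$ of $\cH$ is compact in $\Omega$. If $G\subset\Omega$ is compact and $\bP(G)\ge1/2$, then Borell's inequality \cite{Bo} gives
\begin{equation}\label{eq:borell}
\bP\big(\Omega\setminus(G+r\mathcal K)\big)\le e^{-r^2/2},\qquad r\ge0 .
\end{equation}

\subsection{Rough differential equations}
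We fix $\gamma<H$ so close to $H$ that
\begin{equation}\label{eq:gamma}
\gamma>\max\Big\{\frac14,\frac1\kappa\Big\},\qquad \beta_H+\frac{H-\gamma}{H}\le\beta,\qquad\text{and}\quad\gamma>\frac12\ \text{ if }H>\frac12 .
\end{equation}
Then $p=1/\gamma$ satisfies $q\le p<\kappa$ and $1/p+1/q>1$.

By a rough path we mean a weak geometric $p$-rough path $\bw$ over $\R^{1+d}$. Its zeroth coordinate is coupled with the drift. We write $\|\bw\|_I$ for its homogeneous $p$-variation norm on $I$, and $\bz$ for the constant rough path. If $h$ is a continuous $\R^d$-valued path of finite $q$-variation, $T_h\bw$ denotes the translation of the last $d$ coordinates of $\bw$ by $h$. One has $T_gT_h=T_{g+h}$, and translations are compatible with dilations and with restriction to subintervals.

Let $\pi_I(y;\bw)$ be the terminal value of the solution on $I$ of $dY=\sum_{i=0}^dV_i(Y)\,d\bw^i$, started from $y$. In particular, $\Phi_1(a;h)=\pi_{[0,1]}(a;T_h\bz)$. Both the translation and the It\^o--Lyons map are locally Lipschitz for the inhomogeneous $p$-variation distance \cite[Sections 9.4 and 10.3]{FV}. We use this in the following form.

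\begin{proposition}\label{prop:lip}
For any vector fields of class $\cC_b^\kappa$ there is a constant $C_1$, depending only on a bound for their norms, on $p,q,\kappa$ and on the dimensions, with the following property. If $\|\bw\|_I$, $|h|_I$ and $|h'|_I$ are at most $2$, then
\begin{align}
|\pi_I(y;T_h\bw)-\pi_I(y';T_{h'}\bw)|&\le C_1\big(|y-y'|+|h-h'|_I\big),\label{eq:lip1}\\
|\pi_I(y;T_h\bw)-\pi_I(y';T_h\bz)|&\le C_1\big(|y-y'|+\|\bw\|_I\big).\label{eq:lip2}
\end{align}
Consequently, $|\pi_I(y;T_h\bw)-y|\le C_1(\|\bw\|_I+|h|_I)$.
\end{proposition}

The only other result we borrow from rough path theory concerns the lift of $B$; see \cite[Chapter 15, in particular Lemma 15.58]{FV} and \cite{CLL}.

\begin{proposition}\label{prop:lift}
The fBm has a canonical lift $\bB$, which is self-similar of index $H$. For almost every $\omega$, the rough path $\bB(\omega)$ is $\gamma$-H\"older, and $\bB(\omega+k)=T_k\bB(\omega)$ for all $k\in\cH$ simultaneously.
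\end{proposition}

The next lemma is our basic use of ellipticity. It describes the effect of adding a linear path to a small driver, and is proved in the Appendix.

\begin{lemma}\label{lem:step}
There are constants $\delta,c_0\in(0,1)$ such that the following holds. Let $y\in\R^m$, $\|\bw\|_I\le\delta$, $|h|_I\le\delta$ and $0<r\le\delta$, and set
\[
F(z)=\pi_I(y;T_{h+z\phi_I}\bw),\qquad z\in\R^d .
\]
\begin{enumerate}
\item[(i)] Each point of $\Ball(F(0),c_0r)$ is of the form $F(z)$ with $|z|\le r$.
\item[(ii)] $\nu_r(F\in S)\ge c\,r^{-m}|S|$ for every Borel set $S\subset\Ball(F(0),c_0r)$.
\item[(iii)] $\nu_r(F\in S)\le C\,r^{-m}|S|$ for every Borel set $S\subset\R^m$.
\end{enumerate}
\end{lemma}

\section{Estimates on the control distance}\label{sec:dist}

\subsection{General bounds}
For small $|x-a|$, the first estimate below is \cite[Theorem 1.1]{GOT1}, from which we take the straight-line control. The growth rates at infinity are those which underlie the tail bounds of \cite{BNOT,BGW}.

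\begin{proposition}\label{prop:dist}
With $L=|x-a|$, we have
\begin{equation}\label{eq:dist}
c\,L^2(1+L)^{-(1-2H)_+}\le\rho(a,x)^2\le C\,L^2(1+L)^{(2H-1)_+}.
\end{equation}
Moreover, $\rho(a,\cdot)$ is continuous, and
\begin{equation}\label{eq:rho-lip}
\rho(a,x')\le\rho(a,x)+C\big(1+\rho(a,x)\big)|x'-x|\qquad\text{if }|x'-x|\le c_0\delta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Upper bound.} The matrix $A=V^*(VV^*)^{-1}$ is bounded and Lipschitz. Define $h$ by $\dot h_u=A(a+u(x-a))(x-a)\1_{[0,1]}(u)$. Then $\Phi_u(a;h)=a+u(x-a)$. We also have
\[
|\dot h_u|\le CL,\qquad |\dot h_u-\dot h_v|\le CL\min\{1,L|u-v|\}\qquad\text{for }u,v\in[0,1].
\]
If $H\le1/2$, then \eqref{eq:sob} gives $\|h\|_\cH\le CL$. If $H>1/2$, then \eqref{eq:gagl} gives
\[
\|h\|_\cH^2\le CL^2+CL^2\int_0^\infty\min\{1,Lv\}^2v^{-2H}dv\le CL^2(1+L^{2H-1}).
\]

\emph{Step 2: Lower bound.} Suppose that $\Phi_1(a;h)=x$. We can split $[0,1]$ into at most $1+|h|_{[0,1]}^q$ intervals $I$ with $|h|_I\le1$, a single one being enough if $|h|_{[0,1]}\le1$. Proposition \ref{prop:lip} and Lemma \ref{lem:CM}(i) then give $L\le C\max\{\|h\|_\cH,\|h\|_\cH^q\}$. Hence $\rho(a,x)^2\ge c\min\{L^2,L^{2/q}\}$, and $2/q=2-(1-2H)_+$.

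\emph{Step 3: Continuity.} Suppose that $\Phi_1(a;h)=x$, and put $D=1+\|h\|_\cH$. By Lemma \ref{lem:CM}(i), the interval $I=[1-cD^{-1/H},1]$ satisfies $|h|_I\le\delta$ if $c$ is small. Lemma \ref{lem:step}(i), with $\bw=\bz$, provides $z$ such that $|z|\le|x'-x|/c_0$ and $\Phi_1(a;h+z\phi_I)=x'$. By Lemma \ref{lem:CM}(ii), $\|z\phi_I\|_\cH\le CD|x'-x|$. This proves \eqref{eq:rho-lip}. Continuity follows by also exchanging the roles of $x$ and $x'$.
\end{proof}

\subsection{A rotating frame}
If $V$ is constant and $VV^*=\mathrm{Id}_m$, then $\rho(a,x)=|x-a|$. The other exponent in \eqref{eq:dist} is attained by a rotating frame. Periodic examples with light tails for $H>1/2$ are due to \cite{BGW}. We include one here because we need the size of $\rho$ at given points and for all $H$.

\begin{proposition}\label{prop:example}
Let $d\ge2$ and $m\le d$. Let $V(x)$ consist of the first $m$ rows of the orthogonal matrix
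\[
\begin{pmatrix}\cos x^1&\sin x^1&0\\-\sin x^1&\cos x^1&0\\0&0&\mathrm{Id}_{d-2}\end{pmatrix},
\]
and let $e_1=(1,0,\ldots,0)\in\R^m$. Then $VV^*=\mathrm{Id}_m$ and, for every $H\in(1/4,1)$,
\[
cL^{1+2H}\le\rho(0,Le_1)^2\le CL^{1+2H},\qquad L\ge2\pi .
\]
\end{proposition}

\begin{proof}
In view of \eqref{eq:dist}, we only need the upper bound for $H<1/2$ and the lower bound for $H>1/2$.

\emph{Case $H<1/2$.} The control $h_u=(\sin Lu,1-\cos Lu,0,\ldots,0)$ gives $\Phi_u(0;h)=Lue_1$. Extend it by constants outside $[0,1]$. By \eqref{eq:gagl},
\[
\|h\|_\cH^2\le C\int_0^\infty(1+v)\min\{1,Lv\}^2v^{-2H-2}dv\le CL^{1+2H}.
\]

\emph{Case $H>1/2$.} Suppose that $\Phi_1(0;h)=Le_1$. Let $\theta$ be the first coordinate of $\Phi(0;h)$, and put $e(y)=(\cos y,\sin y,0,\ldots,0)\in\R^d$, so that $\dot\theta=\langle e(\theta),\dot h\rangle$. For $j\le J=\lfloor L/2\pi\rfloor$, let $I_j$ be the interval between the first hitting times of $2\pi(j-1)$ and $2\pi j$ by $\theta$.

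Write the mean of $\dot h$ over $I_j$ as $bv$, with $b\ge0$ and $|v|=1$. We claim that
\begin{equation}\label{eq:turn}
\int_{I_j}|\dot h_u-bv|\,du\ge2 .
\end{equation}
Indeed, there is a continuous $2\pi$-periodic function $\psi$ with values in $[0,1]$ and integral $2$ over a period, which vanishes wherever $\langle e(y),v\rangle>0$. It suffices to take a suitable translate of $(\cos y)_+$. Then
\[
2=\int_{I_j}\psi(\theta_u)\dot\theta_u\,du\le\int_{I_j}\psi(\theta_u)\langle e(\theta_u),\dot h_u-bv\rangle\,du,
\]
which proves \eqref{eq:turn}. By the Cauchy--Schwarz inequality,
\[
2\le\frac1{|I_j|}\iint_{I_j^2}|\dot h_u-\dot h_{u'}|\,du\,du'\le|I_j|^H\Big(\iint_{I_j^2}\frac{|\dot h_u-\dot h_{u'}|^2}{|u-u'|^{2H}}\,du\,du'\Big)^{1/2}.
\]
We now sum over $j$ and use \eqref{eq:gagl}. Since $\sum_j|I_j|\le1$, convexity gives $C\|h\|_\cH^2\ge\sum_j|I_j|^{-2H}\ge J^{1+2H}$.
\end{proof}

\section{General two-sided bound}\label{sec:general}

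\subsection{Preliminary considerations}
Fix $t\in(0,1]$ and $a\in\R^m$, and set $\ep=t^H$. Let $\bW(\omega)$ be the rough path above $u\mapsto(tu,\ep B_u(\omega))$, $u\in[0,1]$, obtained from $\bB$ by dilation and Young pairing. By self-similarity, $X_t$ has the same law as
\[
Y(\omega)=\pi_{[0,1]}(a;\bW(\omega)).
\]
We have $\|\bW\|_I\le C(t|I|+\ep\|\bB\|_I)$ and $t\le\ep$. By Proposition \ref{prop:lift} and the inner regularity of $\bP$, there are a compact set $G\subset\Omega$ and a constant $K$, both independent of $t$, such that $\bP(G)\ge3/4$ and, for all $\omega\in G$,
\begin{align}
\|\bW(\omega)\|_I&\le K\ep|I|^\gamma&&\text{for all intervals }I\subset[0,1],\label{eq:good1}\\
Y(\omega+k)&=\pi_{[0,1]}(a;T_{\ep k}\bW(\omega))&&\text{for all }k\in\cH.\label{eq:good2}
\end{align}
From now on the drift is simply a part of the perturbation $\bW$. This is why it does not appear in \eqref{eq:rho}.

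With $C_1$ as in Proposition \ref{prop:lip} and $c_0,\delta$ as in Lemma \ref{lem:step}, we fix constants $M$ and $\ell_0\in(0,1)$ such that
\begin{equation}\label{eq:M}
c_0M=C_1(K+1)+1,\qquad (M+K)\ell_0^\gamma\le\delta .
\end{equation}

\subsection{Discretization procedure}
The partition of $[0,1]$ has to be adapted to the control.

\begin{lemma}\label{lem:partition}
Let $D\ge1$ and $\|h\|_\cH\le D$. There is a partition of $[0,1]$ into intervals $I_j=[t_{j-1},t_j]$, $1\le j\le N$, such that
\begin{equation}\label{eq:partition}
|h|_{I_j}\le\delta,\qquad cD^{-1/H}\le|I_j|\le\ell_0,\qquad N\le CD^q .
\end{equation}
Set $r_j=M\ep|I_j|^\gamma$, and $g_z=\sum_jz_j\phi_{I_j}$ for $z=(z_1,\ldots,z_N)\in(\R^d)^N$. Then $r_j\le\delta$, and $\|\bW(\omega)\|_{I_j}\le\delta$ for $\omega\in G$. Furthermore,
\begin{equation}\label{eq:cost}
\|g_z\|_\cH\le C\ep D^\beta\qquad\text{whenever }|z_j|\le r_j\text{ for all }j .
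\end{equation}
\end{lemma}

\begin{proof}
The function $\varpi(I)=(2|h|_I/\delta)^q+2|I|/\ell_0$ is superadditive, and it is continuous in the endpoints of $I$. It satisfies $2\le\varpi([0,1])\le CD^q$. Starting from $0$, we take consecutive intervals with $\varpi=1$ for as long as possible. There are at most $CD^q$ of them, and we merge the leftover interval with the last one.

Before merging, all the pieces satisfy $|h|_I\le\delta/2$ and $|I|\le\ell_0/2$. This gives the upper bounds in \eqref{eq:partition}. If $\varpi(I)=1$, then $|I|\ge\ell_0/4$ or $|h|_I\ge\delta/4$. In both cases $|I|\ge cD^{-1/H}$, by Lemma \ref{lem:CM}(i).

The bounds on $r_j$ and $\bW$ follow from \eqref{eq:good1} and \eqref{eq:M}. Finally, Lemma \ref{lem:CM}(ii) and \eqref{eq:gamma} give
\[
\|g_z\|_\cH\le C\ep N^\sigma\max_j|I_j|^{\gamma-H}\le C\ep D^{q\sigma+(H-\gamma)/H}\le C\ep D^\beta.\qedhere
\]
\end{proof}

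Observe that the increments of $g_z$ within $I_j$ are those of $z_j\phi_{I_j}$. The variables $z_1,\ldots,z_N$ can therefore be chosen one after the other.

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Let $x\in\R^m$, $R=\rho(a,x)/\ep$ and $D=1+\rho(a,x)$. For every sufficiently small ball $S$ centered at $x$,
\[
\bP(Y\in S)\ge\ep^{-m}|S|\exp\Big(-\frac{R^2}2-C(1+R)D^\beta\Big).
\]
\end{proposition}

\begin{proof}
Choose $h\in\cH$ with $\Phi_1(a;h)=x$ and $\|h\|_\cH\le\rho(a,x)+\ep\le D$, and apply Lemma \ref{lem:partition}. Set
\[
y_j=\Phi_{t_j}(a;h),\qquad \ell=\min_j|I_j|^\gamma,\qquad \nu=\nu_{r_1}\otimes\cdots\otimes\nu_{r_N},\qquad k_z=\frac{h+g_z}{\ep}.
\]
Note that $\ell\ge c/D$. We assume that $S\subset\Ball(x,\ep\ell)$.

\emph{Step 1: Many corrections lead to $S$.} Fix $\omega\in G$. By \eqref{eq:good2} we have $Y(\omega+k_z)=x_N$, where $x_0=a$ and
\[
x_j=F_j(z_j),\qquad F_j(\zeta)=\pi_{I_j}\big(x_{j-1};T_{h+\zeta\phi_{I_j}}\bW(\omega)\big).
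\]
The map $F_j$ depends on $z$ only through $z_1,\ldots,z_{j-1}$, and Lemma \ref{lem:step} applies to it. Suppose that $|x_{j-1}-y_{j-1}|\le\ep\ell$, which is true for $j=1$. Then \eqref{eq:lip2} and \eqref{eq:good1} give
\[
|F_j(0)-y_j|\le C_1(K+1)\ep|I_j|^\gamma .
\]
By the choice of $M$, it follows that $\Ball(y_j,\ep\ell)\subset\Ball(F_j(0),c_0r_j)$. Since $r_j\le M\ep$, Lemma \ref{lem:step}(ii) shows that
\[
\nu_{r_j}(F_j\in S')\ge c\,\ep^{-m}|S'|\qquad\text{for every Borel set }S'\subset\Ball(y_j,\ep\ell).
\]
We use this with $S'=\Ball(y_j,\ep\ell)$ for $j<N$, and with $S'=S$ for $j=N$. Fubini's theorem gives
\begin{equation}\label{eq:many}
\nu\big(z:Y(\omega+k_z)\in S\big)\ge(c\ell^m)^{N-1}c\,\ep^{-m}|S|\ge\ep^{-m}|S|\exp(-CD^{2\beta}).
\end{equation}
The last inequality holds because $N(1+\log D)\le CD^q(1+\log D)$ and $q<2\beta$.

\emph{Step 2: Cost of the shifts.} Let $E$ be the span of all the $k_z$. Then $\dim E\le Nd+1\le CD^{2\beta}$. By Markov's inequality, the event
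\[
G'=G\cap\{|\xi_E|^2\le4\dim E\}
\]
has probability at least $1/2$. By \eqref{eq:cost}, $\|k_z\|_\cH\le R+CD^\beta$ for every $z$ in the support of $\nu$. On $G'$ we therefore have
\begin{equation}\label{eq:weight}
\langle k_z,\xi_E\rangle+\tfrac12\|k_z\|_\cH^2\le\frac{R^2}2+C(R+D^\beta)D^\beta .
\end{equation}

\emph{Step 3: Conclusion.} Apply \eqref{eq:shift} with $A=\{Y\in S\}$ and with $\mu$ the image of $\nu$ under $z\mapsto k_z$. Restrict the expectation to $G'$, and insert \eqref{eq:many} and \eqref{eq:weight}. Since $D^\beta\le D\le1+R$, the result follows.
\end{proof}

\subsection{Upper bound}
We measure how far a path is from $G$ by the random variable
\[
n(\omega)=\min\{j\in\{0,1,2,\ldots\}:\ \omega\in G+j\mathcal K\}.
\]
It is Borel measurable, because the sets $G+j\mathcal K$ are compact. By \eqref{eq:borell} it is almost surely finite, and
\begin{equation}\label{eq:ntail}
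\bP(n\ge u)\le e^{-(u-1)_+^2/2}\le e^{-u^2/2+u},\qquad u\ge0 .
\end{equation}
Notice also that $n(\omega+k)\le n(\omega)+1$ for $k\in\mathcal K$. Our first lemma shows that $n$ must be large when $Y$ is far from $a$ in the control distance.

\begin{lemma}\label{lem:shadow}
There is a constant $C_2$ such that, on $\{n<\infty\}$,
\begin{equation}\label{eq:shadow}
\rho(a,Y)\le\ep n+C_2\,\ep(1+\ep n)^\beta .
\end{equation}
Consequently, let $R\ge0$ and $R_*=(R-C_2(1+\ep R)^\beta)_+$. Then
\begin{equation}\label{eq:Rstar}
\{\rho(a,Y)\ge\ep R\}\subset\{n\ge R_*\}\qquad\text{and}\qquad R^2-2C_2R(1+\ep R)^\beta\le R_*^2\le R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=\omega_0+k$ with $\omega_0\in G$ and $\|k\|_\cH\le n(\omega)$. Apply Lemma \ref{lem:partition} to $h=\ep k$, with $D=1+\ep n(\omega)$. Define $y_0=a$ and $y_j=\pi_{I_j}(y_{j-1};T_h\bW(\omega_0))$. By \eqref{eq:good2}, $y_N=Y(\omega)$.

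Now consider the noiseless maps $F_j(\zeta)=\pi_{I_j}(y_{j-1};T_{h+\zeta\phi_{I_j}}\bz)$. By \eqref{eq:lip2}, \eqref{eq:good1} and \eqref{eq:M},
\[
|F_j(0)-y_j|\le C_1K\ep|I_j|^\gamma\le c_0r_j .
\]
Lemma \ref{lem:step}(i) thus provides $z_j$ with $|z_j|\le r_j$ and $F_j(z_j)=y_j$. The control $h+g_z$ passes through all the points $y_j$, so that $\Phi_1(a;h+g_z)=Y(\omega)$. Together with \eqref{eq:cost}, this proves \eqref{eq:shadow}.

If $\rho(a,Y)\ge\ep R$ and $n\le R$, then \eqref{eq:shadow} gives $n\ge R_*$. If $n>R$, this conclusion is trivial. The bounds on $R_*^2$ are elementary.
\end{proof}

The second lemma supplies the factor $\ep^{-m}$, at no cost in the leading term of the exponent.

\begin{lemma}\label{lem:slice}
For every Borel set $S\subset\R^m$ and every integer $j\ge0$,
\[
\bP(Y\in S,\ n=j)\le C\ep^{-m}|S|\,e^{-j^2/2+(m+4)j}.
\]
\end{lemma}

\begin{proof}
Let $I=[1-c(j+1)^{-1/H},1]$. By Lemma \ref{lem:CM}(i), we can take $c$ so small that $|I|\le\ell_0$ and that $|h|_I\le\delta$ whenever $\|h\|_\cH\le j+1$. Next, let $r=c'\ep/(j+1)$. By Lemma \ref{lem:CM}(ii), we can take $c'\le\delta$ so small that $k_z=z\phi_I/\ep$ belongs to $\mathcal K$ whenever $|z|\le r$.

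We apply \eqref{eq:shift} with $E=\{k_z:z\in\R^d\}$ and with $\mu$ the image of $\nu_r$. The exponential weight is at most $e^{|\xi_E|}$. Moreover, $n(\omega+k_z)=j$ forces $|n(\omega)-j|\le1$. Hence
\[
\bP(Y\in S,\ n=j)\le\bE\Big[e^{|\xi_E|}\,\1_{\{|n-j|\le1\}}\,\nu_r\big(z:Y(\omega+k_z)\in S\big)\Big].
\]
If $n(\omega)\le j+1$, write $\omega=\omega_0+k$ with $\omega_0\in G$ and $\|k\|_\cH\le j+1$. By \eqref{eq:good2},
\[
Y(\omega+k_z)=\pi_I\big(y;T_{\ep k+z\phi_I}\bW(\omega_0)\big),
\]
where the point $y$ does not depend on $z$. Lemma \ref{lem:step}(iii) therefore bounds the $\nu_r$-measure above by
\[
Cr^{-m}|S|\le C\ep^{-m}e^{mj}|S| .
\]
Finally, $\xi_E$ is a $d$-dimensional standard Gaussian vector. We distinguish the cases $|\xi_E|\le2j$ and $|\xi_E|>2j$, and use \eqref{eq:ntail}. This gives
\[
\bE\big[e^{|\xi_E|}\1_{\{n\ge j-1\}}\big]\le e^{2j}\,\bP(n\ge j-1)+e^{-j^2}\,\bE\big[e^{|\xi_E|+|\xi_E|^2/4}\big]\le Ce^{-j^2/2+4j},
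\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $R\ge0$, and let $S$ be a Borel set on which $\rho(a,\cdot)\ge\ep R$. Then
\[
\bP(Y\in S)\le\ep^{-m}|S|\exp\Big(-\frac{R^2}2+C(1+R)(1+\ep R)^\beta\Big).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:shadow} and \ref{lem:slice},
\[
\bP(Y\in S)\le C\ep^{-m}|S|\sum_{j\ge R_*}e^{-j^2/2+(m+4)j}\le C\ep^{-m}|S|\,e^{-R_*^2/2+(m+4)R_*}.
\]
It remains to insert the bounds on $R_*$ from \eqref{eq:Rstar}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:upper} with $R=0$ shows that the law of $X_t$ is absolutely continuous. By Lebesgue's differentiation theorem, \eqref{eq:version} is a version of its density.

The lower bound in \eqref{eq:main} is Proposition \ref{prop:lower}. For the upper bound, apply Proposition \ref{prop:upper} with $S=\Ball(x,r)$ and $\ep R=\inf_S\rho(a,\cdot)$. Then let $r\to0$, using the continuity of $\rho(a,\cdot)$.

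Finally, put $R=\rho(a,x)/t^H$. The right-hand side of \eqref{eq:main} is at most $C(1+R)^{1+\beta}$. Since $\beta<1$, this is at most $\eta R^2/2+\log C_\eta$ for a suitable $C_\eta$, which gives \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eucl}]
Item (i) follows from \eqref{eq:eta} and \eqref{eq:dist}.

In (ii), sufficiency follows from \eqref{eq:eta}. Conversely, suppose that \eqref{eq:gauss} holds. Comparing it with \eqref{eq:main} and letting $t\to0$, we get $\rho(a,x)^2\le2c_2|x-a|^2$.

For (iii), take $V_0=0$ and $a=0$. By \eqref{eq:eta}, the quantity $-\log p_1(Le_1)$ is of order $L^2$ for a constant frame. It is of order $L^{1+2H}$ for the frame of Proposition \ref{prop:example}. These are the two exponents which appear in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Put $R=\rho_L/\ep$. By \eqref{eq:Rstar} and \eqref{eq:ntail},
\[
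\bP(|X_t-a|\ge L)\le\bP(n\ge R_*)\le\exp\Big(-\frac{R^2}2+CR(1+\rho_L)^\beta\Big).
\]
For the lower bound, choose $x$ with $|x-a|\ge L$ and $\rho(a,x)\le\rho_L+\ep$. By \eqref{eq:rho-lip}, we have $\rho(a,\cdot)\le\rho_L+2\ep$ on the ball $\Ball(x,c\ep/(1+\rho_L))$ if $c$ is small. At least half of this ball lies in $\{y:|y-a|\ge L\}$. Integrating the lower bound of \eqref{eq:main} over that half gives
\[
\bP(|X_t-a|\ge L)\ge c(1+\rho_L)^{-m}\exp\Big(-\frac{R^2}2-C(1+R)(1+\rho_L)^\beta\Big),
\]
and the prefactor can be absorbed in the error term. The last assertion holds because $\rho_L\to\infty$, by \eqref{eq:dist}.
\end{proof}

\appendix
\section{Some properties of controls and of the solution map}

\begin{proof}[Proof of Lemma \ref{lem:CM}]
(i) If $H\ge1/2$, then $q=1$. By H\"older's inequality and \eqref{eq:sob},
\[
\int_I|\dot h_u|\,du\le|I|^H\|\dot h\|_{L^{1/(1-H)}(I)}\le C|I|^H\|h\|_\cH .
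\]
If $H<1/2$, set $Q(J)=\iint_{J^2}|h_u-h_v|^2|u-v|^{-2H-2}du\,dv$ for an interval $J$. The Garsia--Rodemich--Rumsey inequality bounds the increment of $h$ over $J$ by $C|J|^HQ(J)^{1/2}$. We sum the $q$-th powers of these bounds over a partition of $I$. Since $Hq+q/2=1$ and $Q$ is superadditive, H\"older's inequality gives $|h|_I^q\le C|I|^{Hq}Q(I)^{q/2}$. We conclude by \eqref{eq:gagl}.

(ii) The derivative of the path under consideration is $f=\sum_jf_j$, where $f_j=z_j|I_j|^{-1}\1_{I_j}$. If $H\le1/2$, then \eqref{eq:sob} gives
\[
\|f\|_{\dot H^{H-1/2}}\le C\|f\|_{L^{1/(1-H)}}=C\Big(\sum_j\big(|z_j|\,|I_j|^{-H}\big)^{1/(1-H)}\Big)^{1-H}.
\]
If $H>1/2$, note that for almost every $(u,v)$ at most two of the differences $f_j(u)-f_j(v)$ are nonzero. Hence $|f(u)-f(v)|^2\le2\sum_j|f_j(u)-f_j(v)|^2$. Moreover, since $1<2H<2$,
\[
\iint_{\R^2}|\1_I(u)-\1_I(v)|^2|u-v|^{-2H}du\,dv=C|I|^{2-2H}.
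\]
Relation \eqref{eq:gagl} thus gives $\|f\|_{\dot H^{H-1/2}}^2\le C\sum_j|z_j|^2|I_j|^{-2H}$. In both cases the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
\emph{Step 1: Linearization.} Let $\delta\in(0,1)$ be arbitrary for the moment. We claim that
\begin{equation}\label{eq:lin}
z\mapsto F(z)-V(y)z\quad\text{is $C\delta$-Lipschitz on }\Ball(0,\delta),
\end{equation}
with $C$ independent of $\delta$.

Write $\hat V=(V_0,\ldots,V_d)$. Let $\tilde\bw$ be the dilation of $\bw$ by $1/\delta$, and set $\mathbf v_z=T_{(h+z\phi_I)/\delta}\tilde\bw$. We have $\|\tilde\bw\|_I\le1$ and $|(h+z\phi_I)/\delta|_I\le2$. The solution which defines $F(z)$ can be written as $y+\delta Z$, where
\[
dZ=\hat V(y+\delta Z)\,d\mathbf v_z
\]
and $Z$ starts from $0$. The fields $\hat V(y+\delta\,\cdot)$ are bounded in $\cC_b^\kappa$ uniformly in $y$ and $\delta$. Proposition \ref{prop:lip}, applied on subintervals, gives $\sup_I|Z|\le C_3$ for some constant $C_3$.

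Let $\chi$ be a smooth compactly supported function equal to $1$ on $\Ball(0,C_3+1)$, and set
\[
U(\xi)=\delta^{-1}\chi(\xi)\big(\hat V(y+\delta\xi)-\hat V(y)\big).
\]
Since $\kappa>1$, these fields are also bounded in $\cC_b^\kappa$ uniformly in $y$ and $\delta$. We adjoin to the equation for $Z$ the equation $d\Theta=U(Z)\,d\mathbf v_z$, with $\Theta$ starting from $0$. Let $\Theta(z)$ be the terminal value of $\Theta$. By \eqref{eq:lip1} applied to the pair $(Z,\Theta)$, the map $z\mapsto\Theta(z)$ is $(C/\delta)$-Lipschitz.

Now $\hat V(y+\delta Z)=\hat V(y)+\delta U(Z)$ along the solution. Therefore
\[
F(z)=y+\hat V(y)\Delta+V(y)z+\delta^2\Theta(z),
\]
where $\Delta$ is the first level increment of $T_h\bw$ over $I$, which does not depend on $z$. This identity is obvious for smooth drivers, and it extends to rough paths by approximation. It proves \eqref{eq:lin}. We now fix $\delta$ so that the Lipschitz constant in \eqref{eq:lin} is at most $\sqrt\lambda/2$.

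\emph{Step 2: Slicing.} Decompose $z=z'+z''$, where $z''\in\ker V(y)$ and $z'$ lies in the orthogonal complement $E'$ of this kernel. The space $E'$ has dimension $m$, and $\sqrt\lambda|z'|\le|V(y)z'|\le\sqrt\Lambda|z'|$. By \eqref{eq:lin}, for each fixed $z''$ the map $z'\mapsto F(z'+z'')$ satisfies
\begin{equation}\label{eq:bilip}
\tfrac12\sqrt\lambda\,|z_1'-z_2'|\le|F(z_1'+z'')-F(z_2'+z'')|\le2\sqrt\Lambda\,|z_1'-z_2'|,
\end{equation}
as long as the arguments stay in $\Ball(0,\delta)$. By the first inequality, each slice of $\Ball(0,r)\cap F^{-1}(S)$ has $m$-dimensional measure at most $C|S|$. Integrating over $|z''|\le r$ and dividing by $|\Ball(0,r)|$ gives (iii).

Next, set $c_0=\min\{1/2,\sqrt\lambda/8\}$. Let $x\in\Ball(F(0),c_0r)$ and $|z''|\le r/4$. By \eqref{eq:lin} we have $|F(z'')-F(0)|\le\sqrt\lambda\,r/8$, and hence $|x-F(z'')|\le\sqrt\lambda\,r/4$. Consider the map
\[
z'\mapsto z'+\big(V(y)|_{E'}\big)^{-1}\big(x-F(z'+z'')\big)
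\]
on $\{z'\in E':|z'|\le r/2\}$. It is $\frac12$-Lipschitz by \eqref{eq:lin}, and it moves $0$ by at most $r/4$. It therefore maps this ball into itself and has a fixed point, at which $F(z'+z'')=x$. This proves (i).

The same argument shows that, for $S\subset\Ball(F(0),c_0r)$ and $|z''|\le r/4$, the corresponding slice of $\Ball(0,r)\cap F^{-1}(S)$ is mapped onto $S$. By the second inequality in \eqref{eq:bilip}, this slice has measure at least $c|S|$. Integrating over $|z''|\le r/4$ gives (ii). When $d=m$ there is a single slice, and no integration is needed.
\end{proof}

\end{document}
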